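# Market Making for Strategic Traders Requires Vanishing Liquidity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study cost-function-based prediction markets in which privately informed traders act strategically and may trade indefinitely. Such markets are known to aggregate information about a separable security in every equilibrium, but whether an equilibrium exists has been open. We show that it need not. With constant liquidity, two traders and three states can rule out even approximate Nash equilibria, whichever strictly proper scoring rule is used. We then characterize the liquidity schedules that repair this failure: approximate equilibria exist for all information structures if and only if liquidity tends to zero. For such schedules we (1) construct exact equilibria when trades can carry a payoff-irrelevant tag; (2) bound the traders' disagreement in every equilibrium, independently of the number of states; (3) show that the worst-case error after $T$ trades in a separable security is $\Theta(1/T)$ under geometric decrease; and (4) give one schedule under which every equilibrium converges exponentially fast, uniformly over priors.

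## 1 INTRODUCTION

A prediction market is meant to combine information that no single trader holds. For example, suppose that a prize has been awarded in secret to one of three equally likely nominees. Two of them, Alice and Bob, trade a security that pays one dollar if the third, Carol, has won. Each knows only whether he or she is the winner. Together they know the value of the security, and we would like its price to approach that value.

The main theoretical support for this hope is a theorem of Ostrovsky [21]. In his model, Bayesian traders take turns trading with a market scoring rule [15], and they are free to bluff or wait. If the security is *separable*, as it is above, then in every Nash equilibrium its price converges to its expectation given the pooled information. The theorem does not provide an equilibrium. Chen, Ruberry, and Vaughan [6, Sec. 3.3] record the existence of perfect Bayesian equilibria in this game as an open question.

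The answer is negative, already for the prize example. Take the quadratic scoring rule and the opening price $1/3$. The traders' expected profits total at most $2/9$. In an equilibrium, whenever Carol has won, their trades must carry the price from $1/3$ to $1$. If Alice has won, she can act as though she had lost, generate the same price path, and then sell the price down to $0$. Bob has the same option when he has won. Added together, the two bluffs lose $8/9$ on the way up and gain $1+1$ on the way down. Each is available with probability $1/3$, so equilibrium profits must total at least $10/27$. This exceeds $2/9$.

This leaves the market maker with two questions. Which designs guarantee an equilibrium, and how quickly do their prices become accurate? We answer both for the *gradual decrease* market makers of Dudík, Frongillo, and Vaughan [10], which scale the cost function by a non-increasing liquidity $\beta_t$ while preserving prices. Those authors lower liquidity because information loses value over time. We show that it must be lowered even when information keeps its value. There are two regimes:

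- With *persistent liquidity*, $\inf_t\beta_t>0$, some two-trader, three-state market has no $\varepsilon$-equilibrium for small $\varepsilon$ (Sec. 3).
- With *vanishing liquidity*, $\beta_t\to0$, every market has $\varepsilon$-equilibria for all $\varepsilon>0$, and separable securities aggregate information uniformly over priors (Sec. 4).

In the second regime we also obtain exact equilibria and convergence rates. Exact existence requires a payoff-irrelevant component of trades, which is present whenever complementary securities are offered. Without one, we prove only approximate existence.

Others have analyzed finite-horizon markets whose signals are substitutes or complements [5, 7, 13], and the game with two traders and three trades [4]. Dimitrov and Sami [9] proposed geometric discounting to limit bluffing. For two traders with independent signals, they bound the error at an exponential rate that depends on a complementarity coefficient of the prior. Ostrovsky's theorem also covers geometric discounting, without a rate. With discounting and finitely many actions, existence follows by truncation [11]; see [12] for such an argument in prediction markets. Our construction allows a continuum of trades and non-summable schedules. Recent work adjusts liquidity by online learning [20] or to shape the market maker's losses [18], whereas our concern is equilibrium. We credit borrowed techniques where they are used.

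## 2 SETTING AND DESIDERATA

We first describe the market and the game, and then state our goals and main theorem. All proofs appear in the appendices.

### 2.1 COST FUNCTIONS AND LIQUIDITY SCHEDULES

A market offers $K$ securities on a finite outcome space. The *price space* $\mathcal M\subset\mathbb R^K$ is the convex hull of their payoff vectors, and has more than one point. As in [2, 10], the cost function is
$$C(q)=\max_{\mu\in\mathcal M}\,[q\cdot\mu-R(\mu)],$$
where $R:\mathcal M\to\mathbb R$ is continuous and strictly convex. The price in state $q$ is $\nabla C(q)$. The *mixed Bregman divergence*
$$D(\mu\|q)=R(\mu)+C(q)-q\cdot\mu$$
is non-negative and vanishes exactly when $\mu=\nabla C(q)$. States lie in a closed convex set $\mathcal Q$ with $\inf_{q\in\mathcal Q}D(\mu\|q)=0$ for all $\mu\in\mathcal M$. The usual choice is $\mathcal Q=\mathbb R^K$. The initial state is $q_0\in\mathcal Q$.

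**Example 1.** *Binary logarithmic market scoring rule (LMSR).* Here $\mathcal M=[0,1]$, $\mathcal Q=\mathbb R$, and $C(q)=\ln(1+e^q)$. At price $y$, we have $D(0\|q)=-\ln(1-y)$.

**Example 2.** *Bounded scoring rules.* Let $\mathcal M$ be an interval, let $R$ be continuously differentiable on it, and let $\mathcal Q=R'(\mathcal M)$. Choosing a state amounts to announcing a price $y$, scored by $R(y)+R'(y)(x-y)$ when the security pays $x$. This gives the game of [21]. For a binary security, every continuous strictly proper scoring rule has this form [22]. The *quadratic* market has $R(x)=x^2$ and $D(x\|q)=(x-y)^2$.

A *schedule* is a sequence $1=\beta_1\ge\beta_2\ge\dots>0$, with limit $\beta_\infty$. At turn $t$ the market maker uses the cost function $\beta_tC(\cdot/\beta_t)$. Between turns it rescales its share vector by $\beta_{t+1}/\beta_t$, which preserves prices [10, Sec. 4]. We write $q_t$ for the share vector after turn $t$ divided by $\beta_t$, and $y_t=\nabla C(q_t)$ for the price. Let
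$$\gamma_t=\beta_{t+1}/\beta_t,\qquad \delta_t=1-\gamma_t,\qquad \tau_T=\sum_{t=1}^T\delta_t .$$
Then $\tau_T\to\infty$ if and only if $\beta_t\to0$.

### 2.2 TRADERS AND EQUILIBRIA

There are $n\ge2$ risk-neutral traders. An *information structure* consists of a finite set $\Theta\subseteq\Theta_1\times\dots\times\Theta_n$ of type profiles and a map $X:\Theta\to\mathcal M$. The vector $X(\theta)$ is the expected payoff of the securities given all types. A *prior* $P$ is any distribution on $\Theta$.

> **Protocol 1: The trading game**
>
> Draw $\theta\sim P$ and show $\theta_i$ to trader $i$.
>
> For $t=1,2,\dots$, trader $i(t)\equiv t \pmod n$ publicly chooses $q_t\in\mathcal Q$. Given $\theta$, this trade has expected profit
> $$\beta_t\,[D(X\|q_{t-1})-D(X\|q_t)].$$

Choosing $q_t=q_{t-1}$ is *passing*. In the game *with tags*, each move also includes a public real number that does not affect profits. If $\mathcal Q=\mathbb R^K$ and some nonzero bundle has a constant payoff, then tags are already present, because adding that bundle to $q$ leaves $D$ unchanged. Unless stated otherwise, our results hold with and without tags.

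Let $h_t$ be the public history through turn $t$. A strategy is a Borel map from types and histories to distributions over moves. Let $U_i^T$ be trader $i$'s expected profit through turn $T$, taken to be $-\infty$ if undefined. Her payoff is $U_i=\liminf_TU_i^T$. The market's *error* is
$$L_t=\mathbb E\,D(X\|q_t).$$

**Definition 1.** A strategy profile is an *$\varepsilon$-equilibrium* if every $L_t$ is finite and no trader can raise her payoff by more than $\varepsilon$. An *equilibrium* is a $0$-equilibrium.

Finiteness just makes expected profits well defined, and is automatic in Example 2. Our negative results use only deviations that eventually stop trading, together with the inequality $\sum_iU_i\le\liminf_T\sum_iU_i^T$. By bounded convergence, they therefore also apply in Example 2 when payoffs are expectations of convergent infinite sums.

**Definition 2** ([6, 21]). An information structure is *separable* if, for every distribution $\pi$ on $\Theta$ and every $y$, the condition that $\mathbb E_\pi[X\mid\theta_i]=y$ almost surely for all $i$ implies that $X=y$ almost surely.

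Without separability, no trade is a non-aggregating equilibrium for a suitable prior and opening price [21].

### 2.3 DESIDERATA

The market maker chooses a schedule without knowing what the traders know. Table 1 lists what we ask of that choice.

**Table 1: Equilibrium desiderata**

| Name | Requirement |
|---|---|
| EXIST | For every information structure, prior, and $\varepsilon>0$, there is an $\varepsilon$-equilibrium. |
| AGGREGATE | For every separable structure, $\lim_{t\to\infty}\lim_{\varepsilon\to0}\sup L_t=0$, where the supremum is over all priors and $\varepsilon$-equilibria. |

**Theorem 1.** *For every market, a schedule satisfies EXIST if and only if $\beta_t\to0$. In that case it also satisfies AGGREGATE.*

### 2.4 BREGMAN DIVERGENCE AND DISAGREEMENT

Fix a strategy profile. The public belief is $\mu_t=\mathbb E[X\mid h_t]$, trader $i$'s belief is $\mu_t^i=\mathbb E[X\mid\theta_i,h_t]$, and the belief of the mover at turn $t$ is $m_t=\mu_{t-1}^{i(t)}$. Define
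$$g_t=\mathbb E\,D(m_t\|q_{t-1}),\qquad \Delta_t=\max_i\mathbb E\,D(\mu_t^i\|q_t),\qquad H_t=\mathbb E R(X)-\mathbb E R(\mu_t).$$
Here $g_t$ is the immediate profit available to the mover. The *disagreement* $\Delta_t$ is the largest expected utility, in the sense of [10], that the market maker has for one trader's belief. Finally, $H_t$ is the value of the information not yet public. It is non-increasing and at most $\max R-\min R$.

The traders' total expected profit is $S_T=\sum_{t\le T}\beta_t(L_{t-1}-L_t)$. Let $S_\infty=\liminf_TS_T$. The first lemma is a form of Ostrovsky's observation that a trader can always take her immediate profit and leave.

**Lemma 1.** *In an $\varepsilon$-equilibrium, $U_i\ge-\varepsilon$ and $\sum_iU_i\le S_\infty\le L_0$. Moreover, for all $t\ge0$,*
$$\sum_{s=t+1}^{t+n}\beta_sg_s\le S_\infty-S_t+n\varepsilon .$$

**Lemma 2.** *Under every strategy profile, $\Delta_t\le g_{t+1}+\dots+g_{t+n}$.*

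Separability turns agreement into accuracy. Part (b) below is a form of its known dual description [8, 21].

**Lemma 3.** *Fix a market and a separable structure.*

*(a) For every $\zeta>0$ there is $c$ such that $\mathbb E\|X-y_t\|\le\zeta+c\Delta_t$ for all priors, strategy profiles, and $t$.*

*(b) If $\mathcal M$ is an interval, there is $\kappa\ge1$ such that every $y\in\mathcal M$ admits functions $\lambda_i:\Theta_i\to[-\kappa,\kappa]$, piecewise constant in $y$, with*
$$(X(\theta)-y)\sum_i\lambda_i(\theta_i)\ge|X(\theta)-y|\qquad\text{for all }\theta\in\Theta .$$

## 3 PERSISTENT LIQUIDITY

Fix distinct $x_0,x_1\in\mathcal M$. The *three-state structure* has two traders, profiles $\Theta=\{11,10,01\}$, and
$$X(11)=x_1,\qquad X(10)=X(01)=x_0 .$$
In the prize example, type $0$ is the type who has won. The structure is separable. Indeed, if some type $0$ has positive probability, then a consensus must equal $x_0$, which forces $\pi(11)=0$. Otherwise $\pi(11)=1$.

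### 3.1 THE COST OF BLUFFING

A trader of type $0$ knows that $X=x_0$ and that her opponent has type $1$. By imitating type $1$, she reproduces exactly the play of state $11$. Her gain from then correcting the price is governed by
$$d_t=\mathbb E\,[D(x_0\|q_t)\mid\theta=11].$$
In the spirit of Myerson and Satterthwaite [19], we add the two traders' information rents and compare the sum with the available surplus. For a full-support prior, let
$$P_{\min}=\min\{P(10),P(01)\},\qquad \Lambda_\varepsilon=\frac{L_0+2\varepsilon}{P_{\min}}-D(x_0\|q_0).$$

**Lemma 4.** *For every schedule, every $\varepsilon$-equilibrium of the three-state structure satisfies $d_T\le\Lambda_\varepsilon/(\beta_T\beta_{T+1})$ for all $T\ge1$.*

Thus, when $\Lambda_\varepsilon$ is small, the price in state $11$ cannot move far from $x_0$ until liquidity has fallen.

### 3.2 NONEXISTENCE OF EQUILIBRIUM

With persistent liquidity, Lemmas 1–3 force the price in state $11$ toward $x_1$. Let
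$$\bar D=\lim_{r\downarrow0}\ \inf\{D(x_0\|q):\ q\in\mathcal Q,\ \|\nabla C(q)-x_1\|\le r\}\in(0,\infty].$$

**Theorem 2.** *Suppose that $\beta_\infty>0$ and $\Lambda_0<\beta_\infty^2\bar D$. Then for some $\varepsilon>0$, the three-state structure has no $\varepsilon$-equilibrium. In particular, it has no Nash equilibrium and no perfect Bayesian equilibrium.*

The hypothesis can be met in every market. For the prior with $P(11)=p$ and $P(10)=P(01)$,
$$\Lambda_0=D(x_0\|q_0)+\frac{2p}{1-p}\,D(x_1\|q_0).\tag{1}$$
Taking $x_0=y_0$ and $p$ small proves the "only if" part of Theorem 1. Since the inequality is strict, it holds on an open set of priors.

**Example 3.** In the quadratic market with constant liquidity, take $x_0=0$, $x_1=1$, and the uniform prior. Then $\bar D=1$ and $\Lambda_0=y_0^2+(1-y_0)^2$. There is no equilibrium for any opening price $y_0\in(0,1)$.

**Example 4.** In the binary LMSR with $x_0=0$ and $x_1=1$, we have $\bar D=\infty$. Theorem 2 applies to every full-support prior, every opening price, and every schedule with $\beta_\infty>0$.

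The failure does not depend on correlation between signals or on the absence of the profile $00$.

**Proposition 1.** *In the binary LMSR with constant liquidity, let two traders observe bits $\theta_1,\theta_2$, and let $X=\theta_1\theta_2$. For every full-support prior on $\{0,1\}^2$, there is $\varepsilon>0$ for which no $\varepsilon$-equilibrium exists.*

For two traders and a binary event, the obstruction is present whenever their information needs to be combined at all. Say that trader $i$ *knows $X$ at $\theta$* if $X$ is constant on $\{\theta'\in\Theta:\theta'_i=\theta_i\}$.

**Proposition 2.** *Consider a bounded scoring rule on $[0,1]$ with constant liquidity and $y_0\in(0,1)$. Let $n=2$ and let $X$ take values in $\{0,1\}$. An equilibrium exists for every prior if and only if, at every $\theta$, some trader knows $X$.*

## 4 VANISHING LIQUIDITY

We now assume that $\beta_t\to0$. The decrease may be arbitrarily slow.

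### 4.1 EXISTENCE OF EQUILIBRIUM

Call a market and information structure *regular* if $\mathcal Q$ is compact, or if $\mathcal Q=\mathbb R^K$ and $X$ takes values in the relative interior of $\mathcal M$. This excludes traders who would like to make infinite trades.

In a *perfect Bayesian equilibrium*, every type holds a belief at every history and plays optimally given that belief. Beliefs follow Bayes' rule whenever possible, and every move is read as evidence about the mover's type alone. Appendix C.1 gives the precise condition.

**Theorem 3.** *Let $\beta_t\to0$, and fix any information structure and prior.*

*(a) An $\varepsilon$-equilibrium exists for every $\varepsilon>0$, even without tags.*

*(b) In the regular case, the game with tags has an equilibrium.*

*(c) If also $\sum_t\beta_t<\infty$, the game with tags has a perfect Bayesian equilibrium.*

The proof takes limits of finite games. Tags keep distinct trades distinguishable in the limit, as cheap talk does in Manelli's theorem on signaling games [17]. When $\sum_t\beta_t=\infty$, one trader's future profits need not be uniformly small. However, the market maker's remaining liability is $O(\beta_t)$, and this turns out to suffice.

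### 4.2 AGREEMENT

The next theorem holds for all information structures and any number of securities. It is a strategic counterpart of Aaronson's agreement bound for honest agents [1].

**Theorem 4.** *For every schedule and every $\varepsilon$-equilibrium, and for all $0\le t_0<T$ and $t\ge0$,*
$$\sum_{s=t_0+1}^{T}\delta_s\Delta_s\le nH_{t_0}+\frac{n^2(T+n)\,\varepsilon}{\beta_{T+n}},\qquad\quad L_{t+1}\le2H_t+\frac{n\varepsilon}{\beta_{t+1}} .$$

In equilibrium, therefore, $\min_{1\le t\le T}\Delta_t\le nH_0/\tau_T$. This bound does not involve the number of types. The second inequality says that, despite bluffing, the error of the price is at most twice that of the public belief one turn earlier. Together with Lemma 3(a), these facts give AGGREGATE.

### 4.3 RATES OF AGGREGATION

For rates we consider one security. Call a market and structure *smooth* if $\mathcal M$ is an interval, $R$ is strongly convex, and $R$ is Lipschitz on the convex hull of $X(\Theta)$. This covers the quadratic market, and the binary LMSR when $0<X<1$.

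**Theorem 5.** *For a smooth market and separable structure, there are constants $c_1,c_2>0$ such that the following hold for every schedule, prior, and equilibrium.*

*(a) $L_{T+1}\le c_1/\tau_T$.*

*(b) If $\gamma_t\le\gamma\le1$ for $t_0<t\le T$, then $L_{T+1}\le c_1\big(e^{-c_2(T-t_0)}+\gamma^{1/3}\big)$.*

A geometric schedule has $\tau_T=(1-\gamma)T$, so its error is $O(1/T)$. For the schedule $\beta_t=e^{-(t-1)^2}$, part (b) applies with $t_0=\lfloor T/2\rfloor$ and $\gamma=e^{-T}$. This single schedule gives exponential convergence in every equilibrium, uniformly over priors.

We finish with two lower bounds. The first shows that part (a) is tight for geometric schedules. The second shows that no schedule or choice of equilibrium can guarantee high accuracy while retaining much liquidity.

**Theorem 6.**

*(a) The quadratic market on $[-1,1]$ with $y_0=0$ has a separable four-trader structure with the following property. If $\beta_t=\gamma^{t-1}$ with $\gamma\in[1/2,1)$, $T\ge4$, and $\tau_T\ge1$, then some prior and equilibrium satisfy $L_T\ge1/(240\,\tau_T)$.*

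*(b) Every market has a three-state structure and a constant $c>0$ with the following property. For every schedule and $T\ge1$, there is a prior under which every equilibrium satisfies $L_T\ge c\,\beta_T\beta_{T+1}$.*

## References

[1] S. Aaronson. The complexity of agreement. *STOC*, 2005.

[2] J. Abernethy, Y. Chen, and J. W. Vaughan. Efficient market making via convex optimization, and a connection to online learning. *ACM TEAC*, 2013.

[3] D. Abreu, D. Pearce, and E. Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. *Econometrica*, 1990.

[4] J. Anunrojwong, Y. Chen, B. Waggoner, and H. Xu. Computing equilibria of prediction markets via persuasion. arXiv:2009.03607.

[5] Y. Chen, S. Dimitrov, R. Sami, D. Reeves, D. Pennock, R. Hanson, L. Fortnow, and R. Gonen. Gaming prediction markets: Equilibrium strategies with a market maker. *Algorithmica*, 2010.

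[6] Y. Chen, M. Ruberry, and J. W. Vaughan. Designing informative securities. *UAI*, 2012.

[7] Y. Chen and B. Waggoner. Informational substitutes. *FOCS*, 2016.

[8] P. DeMarzo and C. Skiadas. On the uniqueness of fully informative rational expectations equilibria. *Economic Theory*, 1999.

[9] S. Dimitrov and R. Sami. Non-myopic strategies in prediction markets. *EC*, 2008.

[10] M. Dudík, R. Frongillo, and J. W. Vaughan. Market making with decreasing utility for information. *UAI*, 2014.

[11] D. Fudenberg and D. Levine. Subgame-perfect equilibria of finite- and infinite-horizon games. *J. Economic Theory*, 1983.

[12] S. Galanis, C. Ioannou, and S. Kotronis. Information aggregation under ambiguity: Theory and experimental evidence (with supplementary appendix). *Review of Economic Studies*, 2024.

[13] X. A. Gao, J. Zhang, and Y. Chen. What you jointly know determines how you act. *EC*, 2013.

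[14] J. Geanakoplos and H. Polemarchakis. We can't disagree forever. *J. Economic Theory*, 1982.

[15] R. Hanson. Combinatorial information market design. *Information Systems Frontiers*, 2003.

[16] D. Kreps and R. Wilson. Sequential equilibria. *Econometrica*, 1982.

[17] A. Manelli. Cheap talk and sequential equilibria in signaling games. *Econometrica*, 1996.

[18] C. Moallemi, D. Robinson, and B. Zhu. Uniform-loss automated market making for prediction markets. arXiv:2607.17428.

[19] R. Myerson and M. Satterthwaite. Efficient mechanisms for bilateral trading. *J. Economic Theory*, 1983.

[20] E. Nueve, B. Nguyen, R. Frongillo, and B. Waggoner. Adaptive liquidity in prediction markets via online learning. arXiv:2605.09599.

[21] M. Ostrovsky. Information aggregation in dynamic markets with strategic traders. *Econometrica*, 2012.

[22] L. J. Savage. Elicitation of personal probabilities and expectations. *JASA*, 1971.

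## A PROOFS FROM SECTION 2

### A.1 BASIC FACTS

**Decomposition.** Let $\nu$ be a conditional expectation of $X$ given information that includes $h_t$. Since $D(\cdot\|q)-R$ is affine,
$$\mathbb E\,D(\nu\|q_t)=\mathbb ER(\nu)-\mathbb ER(\mu_t)+e_t,\qquad\text{where } e_t=\mathbb E\,D(\mu_t\|q_t).\tag{2}$$
In particular, $L_t=H_t+e_t$ and $g_{t+1}\ge e_t$. The move at turn $t$ is independent of $\theta$ given the mover's type and $h_{t-1}$. Hence
$$\mathbb E[X\mid\theta_{i(t)},h_t]=m_t,\qquad \mu_t=\mathbb E[m_t\mid h_t].\tag{3}$$

**Separation.** Let $J(\mu,\nu)=R(\mu)+R(\nu)-2R(\frac{\mu+\nu}2)$. This function is continuous, and positive when $\mu\ne\nu$. Since $D(\frac{\mu+\nu}2\|q)\ge0$,
$$D(\mu\|q)+D(\nu\|q)\ge J(\mu,\nu),\qquad\text{and so}\qquad D(\mu\|q)\ge J(\mu,\nabla C(q)).\tag{4}$$
It follows that $\bar D\ge J(x_0,x_1)>0$.

**Bounded liability.** Summation by parts gives, for $T>t$,
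$$S_T-S_t=\beta_{t+1}L_t-\sum_{s=t+1}^{T-1}(\beta_s-\beta_{s+1})L_s-\beta_TL_T\le\beta_{t+1}L_t.\tag{5}$$
The same calculation gives the *lone trader bound*. If only one trader trades from turn $t$ on, then her profit from those trades, evaluated at any $\mu\in\mathcal M$, is at most $\beta_tD(\mu\|q_{t-1})$.

**Cashing out.** By compactness of $\mathcal M$, for each $\eta>0$ there is a finite subset of $\mathcal Q$ that contains, for every $\mu$, a state with $D(\mu\|q)\le\eta$. A trader *cashes out* by moving to such a state for her belief and then passing forever. We let $\eta\to0$ in the resulting inequalities.

### A.2 PROOF OF LEMMA 1

Always passing earns $0$, so $U_i\ge-\varepsilon$. Superadditivity of $\liminf$ and (5) give $\sum_iU_i\le S_\infty\le L_0$.

Let $t<s\le t+n$ and $i=i(s)$. Trader $i$ has no turn strictly between $t$ and $s$. She can follow her strategy through turn $t$ and cash out at turn $s$, so
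$$U_i^t+\beta_sg_s\le U_i+\varepsilon.\tag{6}$$
Summing over the $n$ values of $s$ completes the proof. ∎

### A.3 PROOF OF LEMMA 2

Write $r_u=\mathbb ER(\mu_u)$ and $r'_u=\mathbb ER(m_u)$. By (3) and Jensen's inequality, $r_u\le r'_u$. By (2), $g_u=r'_u-r_{u-1}+e_{u-1}$.

Let $i=i(s)$ with $t<s\le t+n$. Jensen's inequality also gives $\mathbb ER(\mu^i_t)\le r'_s$. Therefore
$$\mathbb E\,D(\mu_t^i\|q_t)\le r'_s-r_t+e_t\le\sum_{u=t+1}^s(r'_u-r_{u-1})+e_t\le\sum_{u=t+1}^sg_u.\qquad∎$$

### A.4 PROOF OF LEMMA 3

(a) The function $F(\pi,y)=\sum_i\mathbb E_\pi J(\mathbb E_\pi[X\mid\theta_i],y)$ is continuous, since the term for each type is weighted by that type's probability. By separability, $F$ is positive on the compact set where $\mathbb E_\pi\|X-y\|\ge\zeta$. Hence $\mathbb E_\pi\|X-y\|\le\zeta+c'F(\pi,y)$ for some $c'$. Apply this with $y=y_t$ and with $\pi$ the law of $\theta$ given $h_t$. By (4), the expectation of $F$ is at most $n\Delta_t$.

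(b) Let $y\in\mathbb R\setminus X(\Theta)$. By separability, no distribution $\pi$ satisfies
$$\sum_{\theta':\,\theta'_i=\theta_i}\pi(\theta')(X(\theta')-y)=0\qquad\text{for all }i\text{ and }\theta_i.$$
Gordan's theorem of the alternative gives functions $\lambda_i$ with $(X(\theta)-y)\sum_i\lambda_i(\theta_i)>0$ for all $\theta$. Scale them so that $|\sum_i\lambda_i(\theta_i)|\ge1$ for all $\theta$. The required inequality then holds on the closure of the component of $\mathbb R\setminus X(\Theta)$ containing $y$. There are finitely many components. ∎

## B PROOFS FROM SECTION 3

### B.1 PROOF OF LEMMA 4

Fix a turn $s$ and let $i=i(s)$. Consider the following deviation. Type $1$ of trader $i$ always passes. Type $0$ plays the strategy of type $1$ before turn $s$ and cashes out at turn $s$.

When $\theta_i=0$, the opponent has type $1$, so $h_{s-1}$ has its equilibrium law given $\theta=11$. The expected profit of type $0$ is therefore
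$$M_s=\sum_{t<s:\ i(t)=i}\beta_t(d_{t-1}-d_t)+\beta_sd_{s-1}.$$
We have $P(\theta_i=0)M_s\le U_i+\varepsilon$ and $U_i+\varepsilon\ge0$. Thus $M_s\le(U_i+\varepsilon)/P_{\min}$. The sum in $M_s$ involves only $d_0,\dots,d_{s-2}$, so induction on $s$ shows that all $d_t$ are finite.

Adding the inequalities for $s=T$ and $s=T+1$ gives
$$d_0-\sum_{t=1}^{T-1}(\beta_t-\beta_{t+1})d_t+\beta_{T+1}d_T=M_T+M_{T+1}\le\frac{L_0+2\varepsilon}{P_{\min}}.$$
Let $Z_T=\Lambda_\varepsilon+\sum_{t=1}^{T-1}(\beta_t-\beta_{t+1})d_t$. We have shown that $\beta_{T+1}d_T\le Z_T$. Consequently,
$$Z_{T+1}=Z_T+(\beta_T-\beta_{T+1})d_T\le Z_T\,\beta_T/\beta_{T+1}.$$
Since $Z_1=\Lambda_\varepsilon$, we obtain $Z_T\le\Lambda_\varepsilon/\beta_T$, and the lemma follows. ∎

### B.2 PROOF OF THEOREM 2

Suppose that an $\varepsilon$-equilibrium exists for every $\varepsilon>0$, and fix one for each. By Lemmas 1 and 2,
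$$\beta_\infty\limsup_t\Delta_t\le S_\infty-\liminf_tS_t+2\varepsilon=2\varepsilon .$$
Choose a large turn $t(\varepsilon)$ with $\Delta_{t(\varepsilon)}\le3\varepsilon/\beta_\infty$. By Lemma 3(a), $\mathbb E\|X-y_{t(\varepsilon)}\|\to0$ as $\varepsilon\to0$. Given $\theta=11$, the price $y_{t(\varepsilon)}$ thus tends to $x_1$ in probability. Since $D\ge0$,
$$\liminf_{\varepsilon\to0}d_{t(\varepsilon)}\ge\bar D.\tag{7}$$
Lemma 4 bounds the left side by $\Lambda_0/\beta_\infty^2<\bar D$, a contradiction. ∎

### B.3 PROOF OF PROPOSITION 1

The structure is separable by the argument in Sec. 3. If $\varepsilon$-equilibria exist for all $\varepsilon>0$, then (7) holds with $\bar D=\infty$, and the turns $t(\varepsilon)$ can be taken arbitrarily large. It suffices to show that $d_T=O(1)$ for all large $T$ in any $\varepsilon$-equilibrium with $\varepsilon\le1$. Here constants depend only on $P$ and $q_0$.

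Let $\Pi_i(\theta)$ be trader $i$'s expected profit through turn $T$ given $\theta$. Each of her two types contributes at most $U_i+\varepsilon=O(1)$ to $U_i^T$, because she could trade only with that type and stop at $T$. The four contributions of the two traders sum to $S_T$, which is at least $-3$ for large $T$. So each contribution is also bounded below. In particular,
$$P(10)\,\Pi_1(10)+P(11)\,\Pi_1(11)\ge-O(1).$$

Now let trader 1 use the deviation of B.1 at her turn $s\in\{T+1,T+2\}$. In state $01$ she earns $M_s$. In state $00$ she reproduces the play of state $10$, which has the same value of $X$, so she earns at least $\Pi_1(10)$. As before, these deviations show that all $d_t$ are finite. They also give $P(01)M_s+P(00)\Pi_1(10)\le O(1)$. Hence
$$M_s\le r\,\Pi_1(11)+O(1),\qquad\text{where } r=\frac{P(00)P(11)}{P(01)P(10)}.$$
The same bound holds for trader 2, with the same $r$. With constant liquidity, $M_{T+1}+M_{T+2}=d_0+d_{T+1}$ and $\Pi_1(11)+\Pi_2(11)\le D(1\|q_0)$. Adding the two bounds gives $d_{T+1}=O(1)$. ∎

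### B.4 PROOF OF PROPOSITION 2

Suppose that neither trader knows $X$ at $\theta$. Then changing either trader's type suitably flips $X$. These two profiles and $\theta$ form a three-state structure with $x_1=X(\theta)$ and $x_0=1-x_1$. The divergence $D(x_0\|q)$ increases strictly as the price moves away from $x_0$, so $D(x_0\|q_0)<\bar D$. By (1), Theorem 2 applies to a prior on these three profiles with $p$ small.

Conversely, suppose that some trader knows $X$ at every profile. Let trader 1 move the price to her belief at turn 1. Let trader 2 move it to $X$ at turn 2 if she knows $X$. All other moves are passes.

Trader 2 leaves the price at $X$ in every case, which is optimal by the lone trader bound. If trader 1 knows $X$, she collects $D(X\|q_0)$. She cannot collect more, since this bounds total profit and trader 2 never loses money. If she does not know $X$, then trader 2 moves the price to $X$ whatever she does. Only her first trade can then be profitable, and she makes it optimally. ∎

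## C PROOFS FROM SECTION 4

### C.1 PROOF OF THEOREM 3

Discard profiles and types of prior probability zero. Let $N=\sum_i|\Theta_i|$, $\bar N=N+|\Theta|$, and $\ell(\theta,q)=D(X(\theta)\|q)$. Say that $q'$ *dominates* $q$ if $\ell(\theta,q')\le\ell(\theta,q)$ for all $\theta$.

We first make the condition on beliefs precise. Positive likelihoods $\lambda_l:\Theta_l\to(0,\infty)$ define a *belief system* $b$, in which $b_i(\cdot\mid\theta_i)$ is the measure $P(\theta)\prod_l\lambda_l(\theta_l)$ conditioned on $\theta_i$. Let $\mathcal B$ be the closure of the set of these systems. Let $\mathcal B_j$ be the closure of the set of pairs $(b,b')$ whose likelihoods differ only for trader $j$. Every such pair has $b'_j=b_j$. We require that the beliefs before and after any move by $j$ form a pair in $\mathcal B_j$.

**Lemma 5.** *Let $\beta_t\to0$. Let $\mathcal Q_0\subseteq\mathcal Q'\subseteq\mathcal Q$, with $\mathcal Q_0$ nonempty and compact and $\mathcal Q'$ closed. Suppose that each state of $\mathcal Q'$ is dominated by one in $\mathcal Q_0$. Then the tagged game with moves restricted to $\mathcal Q'$ has an equilibrium that uses at most $\bar N$ moves at each history, all with states in $\mathcal Q_0$. If $\sum_t\beta_t<\infty$, this equilibrium is perfect Bayesian.*

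*Proof.* The construction uses the idea of self-generation [3]. Let $B$ bound $\ell$ on $\Theta\times\mathcal Q_0$. We attribute to the move at turn $t$ both terms in which its state appears:
$$u_i^t(\theta,q)=\big(\beta_{t+1}\mathbf 1[i=i(t+1)]-\beta_t\mathbf 1[i=i(t)]\big)\,\ell(\theta,q).$$
Trader $i$'s actual profit over turns $t,\dots,T$ is then
$$\mathbf 1[i=i(t)]\,\beta_t\ell(\theta,q_{t-1})+\sum_{s=t}^Tu_i^s(\theta,q_s)-\mathbf 1[i=i(T+1)]\,\beta_{T+1}\ell(\theta,q_T).\tag{8}$$
The first term is already fixed at turn $t$. The subtracted term is non-negative, and tends to zero when play stays in $\mathcal Q_0$.

**Step 1: Finite games.** Let $\Gamma^k$ have $k$ turns, moves in a finite $(1/k)$-net of $\mathcal Q_0$, and payoffs $\sum_{t\le k}u_i^t$. Every finite game with perfect recall has a sequential equilibrium [16]. Fix one for each $k$.

To a history before turn $t\le k+1$, assign a *position* $z=(b,v,w)$ as follows:

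- $b\in\mathcal B$ is the belief system at that history;
- $v_i(\theta_i)$ is type $\theta_i$'s expectation of $\sum_{s=t}^ku_i^s$;
- $w(\theta)$ is the expectation of $\sum_i\sum_{s=t}^ku_i^s$ given $\theta$.

A trader may pass from turn 2 on, and $\sum_iu_i^s=-(\beta_s-\beta_{s+1})\ell$. Therefore
$$-\beta_tB\le v_i(\theta_i)\le B\sum_{s>t}\beta_s,\qquad -\beta_tB\le w(\theta)\le0.\tag{9}$$
We allow the value $+\infty$ for $v$, with $0\cdot\infty=0$, so that positions lie in a compact metric space. Let $\mathcal Z_t$ be the set of all subsequential limits, as $k\to\infty$, of positions before turn $t$ in $\Gamma^k$. It is nonempty and compact, and its elements satisfy (9).

**Step 2: One-step conditions.** Let $j=i(t)$. Given $z=(b,v,w)$, say that $z'=(b',v',w')$ *deters* a state $q$ if $(b,b')\in\mathcal B_j$ and, for all $\theta_j$,
$$v_j(\theta_j)\ge\sum_\theta b_j(\theta\mid\theta_j)\,u_j^t(\theta,q)+v_j'(\theta_j).$$
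We claim that each $z\in\mathcal Z_t$ admits states $q^a\in\mathcal Q_0$, positions $z^a\in\mathcal Z_{t+1}$, and distributions $\sigma(\cdot\mid\theta_j)$ over $a\in\{1,\dots,\bar N\}$ with the following properties.

(i) Each $z^a$ deters $q^a$.

(ii) For $i\ne j$, Bayes' rule holds in the form
$$b_i^a(\theta\mid\theta_i)\sum_{\theta'}b_i(\theta'\mid\theta_i)\,\sigma(a\mid\theta'_j)=b_i(\theta\mid\theta_i)\,\sigma(a\mid\theta_j).$$

(iii) For all $i$ and $\theta_i$, with equality if $\sum_s\beta_s<\infty$,
$$v_i(\theta_i)\ge\sum_{\theta,a}b_i(\theta\mid\theta_i)\,\sigma(a\mid\theta_j)\,\big[u_i^t(\theta,q^a)+v_i^a(\theta_i)\big].$$

(iv) For all $\theta$,
$$w(\theta)=\sum_a\sigma(a\mid\theta_j)\Big[\sum_iu_i^t(\theta,q^a)+w^a(\theta)\Big].$$

We also claim that every $q\in\mathcal Q'$ is deterred by some position in $\mathcal Z_{t+1}$.

In $\Gamma^k$, conditions (i)–(iv) hold with $a$ ranging over the net and with equality in (iii). To reduce the number of moves, multiply each vector $\sigma(a\mid\cdot)$ by a weight $r_a\ge0$. This preserves (i) and (ii). The normalization of $\sigma$, the equalities (iii) for $i\ne j$, and (iv) form $\bar N$ linear equations in $r$. They are solved by $r\equiv1$. By Carathéodory's theorem for cones, they have a non-negative solution with at most $\bar N$ nonzero entries. Equality in (iii) for $i=j$ survives, since each type still uses only optimal moves. Pad the list with moves of probability zero if necessary.

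Now pass to a subsequence along which all these data converge. The conditions are closed; for (iii), this is because its right side is lower semicontinuous. In the summable case, (9) bounds all values, so equality is also preserved. This proves the first claim.

For the second, let $\bar q\in\mathcal Q_0$ dominate $q$, and take net points converging to $\bar q$. A subsequential limit of the positions following those moves deters $\bar q$, and hence deters $q$.

**Step 3: Strategies.** By the Kuratowski–Ryll-Nardzewski theorem, a correspondence with closed graph and nonempty values in a compact metric space has a Borel selection. Select the data in (i)–(iv) as a Borel function of $z$, and a deterring position as a Borel function of $(z,q)$.

Start at any position in $\mathcal Z_1$. At position $z$, type $\theta_j$ chooses state $q^a$ and tag $a$ with probability $\sigma(a\mid\theta_j)$. After this move the position is $z^a$. After any unlisted move, it is the selected deterring position. This defines Borel strategies and beliefs at all histories, and the beliefs satisfy the required conditions.

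**Step 4: Verification.** Fix a history before turn $t$, a type $\theta_i$ with finite value $v_i(\theta_i)$ there, and any continuation strategy for her. By (ii), and because her own moves leave her belief unchanged, her assigned beliefs are the true conditional laws as play proceeds. Apply deterrence at her turns, (iii) at the other turns, and (9) at the end. This yields
$$\mathbb E\sum_{s=t}^Tu_i^s\le v_i(\theta_i)+\beta_{T+1}B.\tag{10}$$
By (8), no strategy earns more than $v_i(\theta_i)$ plus the fixed first term.

If $\sum_s\beta_s<\infty$, all values are finite and tend to zero uniformly over time. Equality in (iii) shows that the prescribed strategy attains this bound at every history. The equilibrium is therefore perfect Bayesian.

In general, the initial position of each $\Gamma^k$ satisfies $\sum_i\mathbb E\,v_i(\theta_i)=\mathbb E\,w(\theta)$. Together with (9), this bounds its values uniformly in $k$. So our initial position has finite values and satisfies the same identity. Under the prescribed strategies, (iv) and (9) give
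$$\sum_i\mathbb E\sum_{s\le T}u_i^s\ \longrightarrow\ \mathbb E\,w=\sum_i\mathbb E\,v_i .$$
By (10), the $i$th summand has limit superior at most $\mathbb E\,v_i$. Hence each summand converges to $\mathbb E\,v_i$, and every trader attains her upper bound. ∎

**Parts (b) and (c).** If $\mathcal Q$ is compact, apply Lemma 5 with $\mathcal Q_0=\mathcal Q'=\mathcal Q$. Otherwise, let $V$ be the linear space parallel to $\mathcal M$. The value $\ell(\theta,q)$ depends only on the projection of $q$ onto $V$. Since $X(\theta)$ is relatively interior, there is $r>0$ such that
$$C(q)\ge q\cdot X(\theta)+r\|q\|-\max R\qquad\text{for all }q\in V\text{ and }\theta\in\Theta.$$
Thus $0$ dominates all states of $V$ outside a large closed ball. Apply Lemma 5 with that ball as $\mathcal Q_0$ and with $\mathcal Q'=\mathbb R^K$.

**Part (a).** Let $\mathcal Q_0=\mathcal Q'$ be a finite set that contains $q_0$ and permits cashing out to within $\eta$. Take the equilibrium of Lemma 5. Its listed moves generate a finitely branching tree.

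We encode tags by small perturbations, as in [4]. At each node for turn $t$, replace the listed moves by distinct states of $\mathcal Q$, changing every $\ell(\theta,\cdot)$ by at most $\eta2^{-t}$. This is possible because $\mathcal Q$ is convex and has more than one point. Traders use the original probabilities on the perturbed tree, and pass forever once play leaves it. Each trader's payoff changes by at most $\eta$.

A deviator who leaves the tree at turn $t$ with belief $m$ learns nothing further. By the lone trader bound, she then earns at most $\beta_tD(m\|q_{t-1})$. In the tagged game she could follow the same nodes and cash out at the same turn, earning at most $2\eta$ less in total. The new profile is therefore a $3\eta$-equilibrium. ∎

### C.2 PROOF OF THEOREM 4

Let $W_t=(S_\infty-S_t)/\beta_{t+1}$ and $A_t=L_t-W_t$. By (5), $A_t\ge0$. The identity $W_{t-1}=L_{t-1}-L_t+\gamma_tW_t$ gives
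$$A_{t-1}=A_t+\delta_tW_t=\delta_tL_t+\gamma_tA_t.\tag{11}$$
Lemma 1 says that
$$W_t\ge\sum_{s=t+1}^{t+n}\frac{\beta_s}{\beta_{t+1}}\,g_s-\frac{n\varepsilon}{\beta_{t+1}}.\tag{12}$$
Keep the first two terms of the sum and use $g_{s+1}\ge L_s-H_s\ge0$. This gives
$$A_t\le H_t-\gamma_{t+1}(L_{t+1}-H_{t+1})+\frac{n\varepsilon}{\beta_{t+1}}\le H_t+\frac{n\varepsilon}{\beta_{t+1}}.\tag{13}$$
By (11), $A_t\ge\delta_{t+1}L_{t+1}$. Combining this with the first inequality in (13) yields $L_{t+1}\le H_t+\gamma_{t+1}H_{t+1}+n\varepsilon/\beta_{t+1}$. This proves the second claim.

For the first claim, multiply (12) by $\delta_t$ and sum over $t_0<t<T+n$. By (11), the left side is at most $A_{t_0}$. For $t_0+2\le s\le T+n$, let
$$I_s=\{t:\ \max(t_0+1,s-n)\le t<s\}.$$
The coefficient of $g_s$ on the right side is
$$\beta_s\sum_{t\in I_s}\Big(\frac1{\beta_{t+1}}-\frac1{\beta_t}\Big)=1-\prod_{t\in I_s}\gamma_t\ \ge\ \max_{t\in I_s}\delta_t\ \ge\ \frac1n\sum_{t\in I_s}\delta_t .$$
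Dropping the terms with $s>T+n$ and applying (13), we obtain
$$\frac1n\sum_{t=t_0+1}^T\delta_t\sum_{s=t+1}^{t+n}g_s\le H_{t_0}+\frac{n(T+n)\varepsilon}{\beta_{T+n}}.$$
Lemma 2 completes the proof. ∎

### C.3 PROOF OF THEOREM 1

Theorem 2 and Eq. (1) show that EXIST fails if $\beta_\infty>0$. Theorem 3(a) shows that it holds otherwise.

Let $\beta_t\to0$ and fix $T$ with $\tau_T>0$. By Theorem 4, for all small $\varepsilon$, every $\varepsilon$-equilibrium has a turn $t\le T$ with
$$\Delta_t\le\frac{n(\max R-\min R)+1}{\tau_T}.$$
By Jensen's inequality and Lemma 3(a),
$$\mathbb E\|X-\mu_t\|\le2\,\mathbb E\|X-y_t\|\le2\zeta+2c\Delta_t.$$
Since $\zeta$ is arbitrary and $R$ is uniformly continuous, $H_T\le H_t$ is bounded by a quantity that tends to zero as $\tau_T\to\infty$. This quantity does not depend on the prior or the profile. Finally, $L_{T+1}\le2H_T+n\varepsilon/\beta_{T+1}$. ∎

### C.4 PROOF OF THEOREM 5

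All constants below depend only on the market and the structure. Smoothness gives $(\mu-y_t)^2=O(D(\mu\|q_t))$ and $H_t=O(\mathbb E|X-\mu_t|)$. By Theorem 4, it suffices to bound $H_T$.

**Part (a).** Apply Lemma 3(b) at $y=y_t$, and condition the $i$th term on $(\theta_i,h_t)$. This gives
$$\mathbb E|X-y_t|\le\kappa\sum_i\mathbb E|\mu_t^i-y_t|=O(\sqrt{\Delta_t}).$$
Hence $H_t^2=O(\Delta_t)$. By Theorem 4, there is a constant $c$ with
$$\sum_{t>s}\delta_tH_t^2\le cH_s\qquad\text{for all }s\ge0.\tag{14}$$

Assume that $H_T>0$. Partition $\{1,\dots,T\}$ into the intervals on which $2^jH_T\le H_t<2^{j+1}H_T$, for $j\ge0$. Let $s$ be the first turn in the $j$th interval. By (14), the later turns in that interval contribute at most $2c/(2^jH_T)$ to $\tau_T$. Turn $s$ contributes at most $1\le H_0/(2^jH_T)$. Summing over $j$ gives $\tau_T\le(4c+2H_0)/H_T$.

**Part (b).** We use an approximate version of the type-elimination argument of Geanakoplos and Polemarchakis [14].

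**Step 1: Trades are nearly myopic.** Let $t_0<t\le T$ and $i=i(t)$. By (2) and (3),
$$U_i^t=U_i^{t-1}+\beta_t\big(g_t-\mathbb E\,D(m_t\|q_t)\big).$$
Every trader $l$ can stop after turn $t$, so $U_l\ge U_l^t$. Using (6), then (5), then Theorem 4, we get
$$\beta_t\,\mathbb E\,D(m_t\|q_t)\le U_i-U_i^t\le S_\infty-S_t\le\beta_{t+1}L_t\le2\beta_{t+1}H_0 .$$
Thus $\mathbb E(m_t-y_t)^2=O(\gamma)$.

**Step 2: Beliefs barely move unless a type is eliminated.** Let $\eta=\gamma^{1/3}$. Call a type *eliminated by turn $t$* if its probability given $h_s$ was at most $\eta$ for some $0\le s\le t$. Conditioning on the first such $s$ shows that a given type is both realized and eliminated with probability at most $\eta$. Let $k_t$ be the number of types eliminated by turn $t$, so $k_t\le N=\sum_i|\Theta_i|$.

Suppose that $k_t=k_{t-1}$. Each surviving type of the mover then has probability above $\eta$ given $h_t$. Its belief is therefore within
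$$\big(\mathbb E[(m_t-y_t)^2\mid h_t]/\eta\big)^{1/2}$$
of $y_t$. The public belief $\mu_{t-1}$ is the average of the beliefs of the mover's types, weighted by their probabilities given $h_{t-1}$. Eliminated types have expected total weight at most $N\eta$. Hence
$$\mathbb E\big[\,|\mu_{t-1}-y_t|\,;\ k_t=k_{t-1}\big]=O\big(\sqrt{\gamma/\eta}+\eta\big).$$
Combining this with Step 1 and (3), we obtain some $\xi=O(\gamma^{1/3})$ such that
$$\mathbb E\big[\,|m_t-\mu_{t-1}|\,;\ k_t=k_{t-1}\big]\le\xi,\qquad \mathbb E\big[\,|\mu_t-\mu_{t-1}|\,;\ k_t=k_{t-1}\big]\le\xi.\tag{15}$$

**Step 3: Contraction over one round.** Fix $k$ and $t$ with $t_0\le t\le T-n$. For $t\le s\le t+n$, define the decreasing events $E_s=\{k_t=k_s=k\}$. Let
$$f_t(k)=\mathbb E\big[|X-\mu_t|;E_t\big],\qquad f'=\mathbb E\big[|X-\mu_t|;E_{t+n}\big].$$
Take $\lambda_i$ from Lemma 3(b) at $y=\mu_t$, and let $s\in(t,t+n]$ be trader $i$'s turn. By (3) and (15),
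$$\mathbb E\big[(X-\mu_t)\lambda_i;E_s\big]=\mathbb E\big[(m_s-\mu_t)\lambda_i;E_s\big]\le\kappa n\xi .$$
The expectation of $(X-\mu_t)\lambda_i$ over $E_t\setminus E_s$ is at most $\kappa(f_t(k)-f')$. Summing over $i$ gives $f_t(k)\le\kappa n^2\xi+\kappa n(f_t(k)-f')$. Equivalently,
$$f'\le\Big(1-\frac1{\kappa n}\Big)f_t(k)+n\xi .$$

By (15), replacing $\mu_t$ with $\mu_{t+n}$ in $f'$ adds at most $n\xi$. By Jensen's inequality, $\mathbb E[|X-\mu_{t+n}|;\,k_t=k']\le2f_t(k')$ for each $k'$. Therefore
$$f_{t+n}(k)\le\Big(1-\frac1{\kappa n}\Big)f_t(k)+2n\xi+2\sum_{k'<k}f_t(k').$$
The potential $\Phi_t=\sum_k(8\kappa n)^{-k}f_t(k)$ consequently satisfies
$$\Phi_{t+n}\le\Big(1-\frac1{2\kappa n}\Big)\Phi_t+4n\xi .$$
Iterate this for $\lfloor(T-t_0)/n\rfloor$ rounds from $t_0$. Since $\mathbb E|X-\mu_t|\le(8\kappa n)^N\Phi_t$ and $H_t$ is non-increasing, the claimed bound follows. ∎

### C.5 PROOF OF THEOREM 6

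**Part (a).** Let $a,b\in\{-\frac12,\frac12\}$ and $X=a+b$. Traders 1 and 3 observe $a$, and traders 2 and 4 observe $b$. The structure is separable, because a consensus at $y$ implies
$$\mathbb E(X-y)^2=\mathbb E[(X-y)(a-y)]+\mathbb E[(X-y)b]=0.$$
Let $a$ be uniform, and let $b=a$ with probability $p$, independently of $a$. A trader's initial belief is $2p$ times her signal. Moving the price from $0$ to that belief earns $p^2$ per unit of liquidity. The next trader, who holds the other signal, then expects to earn $p(1-p)$ per unit by moving the price to $X$, whatever her signal is.

Consider the following strategies.

- Until the price first leaves $0$, the mover trades to her belief with probability $\eta$ and otherwise passes.
- The first trader to move the price is the *speaker*. The sign of her price is read as a report of her signal.
- The next trader sets the price to her own signal plus the reported signal.
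- The trader after that shares the speaker's signal. If the report was false, she adds twice her signal to the price, truncating to $[-1,1]$. Otherwise she passes.
- All later moves are passes.

Whatever a speaker does, the price equals $X$ before her next turn. So she does best by trading to her belief and then passing. After a truthful speaker, the lone trader bound shows that the prescribed moves of the others are optimal. Passing reveals nothing. It remains to make each trader indifferent between speaking now and waiting one round:
$$p^2=\gamma^4(1-\eta)^2\big[\eta\,p(1-p)+(1-\eta)\,p^2\big].$$
Under this condition all stopping rules have the same value, since payoffs are bounded and discounted.

The condition can be written as $f(\eta)=p\gamma^{-4}$, where $f(\eta)=(1-\eta)^2\,(p+\eta(1-2p))$. Set
$$p=\frac1{4T(\gamma^{-4}-1)}.$$
For $\gamma\in[1/2,1)$, we have $4(1-\gamma)\le\gamma^{-4}-1\le30(1-\gamma)$. In particular, $p\le1/16$. For $\eta\le1/8$ it follows that
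$$f(\eta)\ge(1-2\eta)(p+\eta(1-2p))\ge p+\eta/2.$$
Thus $f(0)<p\gamma^{-4}\le f(\frac1{2T})$, and the condition has a solution $\eta\in(0,\frac1{2T}]$.

In the resulting equilibrium, nobody speaks in the first $T$ turns with probability $(1-\eta)^T\ge1/2$, independently of $X$. Since $\mathbb EX^2=p$, we get $L_T\ge p/2\ge1/(240\,\tau_T)$.

**Part (b).** Take $x_0=y_0$ and any $x_1\ne x_0$. Write $J=J(x_0,x_1)$ and $D_1=D(x_1\|q_0)$, so that $D_1\ge J>0$. Use the symmetric prior with
$$p=\frac{J\,\beta_T\beta_{T+1}}{8D_1}\le\frac18 .$$
By (1), $\Lambda_0\le4pD_1$, and Lemma 4 gives $d_T\le J/2$. By (4),
$$L_T\ge p\,\mathbb E[D(x_1\|q_T)\mid\theta=11]\ge p\,(J-d_T)\ge\frac{J^2}{16D_1}\,\beta_T\beta_{T+1}.\qquad∎$$
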